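\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\title[A Domination Game and Projective Dimension]{Bounding the Projective Dimension of a Squarefree Monomial Ideal and Its Symbolic Powers via a Domination Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\ec}{ec}
\DeclareMathOperator{\bh}{bh}
\DeclareMathOperator{\lk}{lk}

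\begin{document}

\begin{abstract}
We define a domination game on clutters and show that its value bounds the projective dimension of any squarefree monomial ideal. This strengthens the edgewise domination bound of Dao and Schweig and its refinement by Kim and Kim, and a variant also contains Faltings' bound. We then extend the bound to all symbolic powers, in a form that is sharp for every exponent.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a polynomial ring in $n$ variables over a field $\Bbbk$. A squarefree monomial ideal of $S$ is the ideal $I=I(\C)$ of a clutter $\C$ on $n$ vertices, and one would like to bound its projective dimension using the combinatorics of $\C$. Dao and Schweig \cite[Theorem 3.2]{DS2} proved that
\[
\pd(S/I)\leq n-\epsilon(\C),
\]
where $\epsilon(\C)$ is the edgewise domination number.

Their theorem has since been developed in two directions. Kim and Kim \cite[Theorem 1.6]{KK}, working with Leray numbers of the Alexander dual, replaced $\epsilon$ by a larger parameter $\gamma_E$. For edges of size at most three they also replaced it by half the strong total domination number $\tilde\gamma$. Other bounds use independence domination \cite{DS1,DS3,SSS} and star packings \cite{FHM1}. In the second direction, Fouli, H\`a and Morey \cite{FHM2} proved that $\depth S/I^t\geq \epsilon(\C)-t+1$ when $\C$ is a hyperforest, in which case $I^t$ equals the symbolic power $I^{(t)}$. Seyed Fakhari \cite{SF} bounded $\depth S/I^{(t)}$ by star packings for chordal graphs, and for all graphs when $t=2$. We know of no earlier domination bound for the symbolic powers of an arbitrary clutter.

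We pursue both directions with one construction. Section \ref{secgame} defines a game on $\C$, with values $g_1(\C)\geq g_2(\C)\geq\cdots\geq g_\infty(\C)$. Already $g_\infty$ is at least as large as each of the parameters in the bounds above (Proposition \ref{compare}).

\medskip\noindent
\textbf{Theorems \ref{main} and \ref{symbolic}.} \emph{For any clutter $\C$ and any $t\geq 2$,}
\[
\pd(S/I)\leq n-g_1(\C)\qquad\text{\emph{and}}\qquad
\pd(S/I^{(t)})\leq n-\left\lfloor\frac{g_t(\C)-1}{t-1}\right\rfloor .
\]

The first bound is an equality for chordal graphs and for the path clutters of \cite{DS2}. On the latter, $g_1$ exceeds $\epsilon$ and $\gamma_E$ by an unbounded factor. The second bound is attained for every $t\geq2$ and every positive value of the depth.

One may also ask how much of the original inequality survives for symbolic powers, with its parameter unchanged.

\medskip\noindent
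\textbf{Theorem \ref{edgewise}.} \emph{For any clutter $\C$,}
\[
\depth S/I^{(t)}\geq
\begin{cases}
\gamma_E(\C)-t+2 & \text{\emph{if} } t=2,3,\\[4pt]
\dfrac{2(\gamma_E(\C)-1)}{t-2}-2 & \text{\emph{if} } t\geq 4.
\end{cases}
\]

In particular, the theorem of Dao and Schweig holds without change for $I^{(2)}$. The cases $t=2,3$ are sharp. For $t\geq4$ the coefficient $2/(t-2)$ is optimal, even with $\epsilon$ in place of $\gamma_E$. We determine the additive constant only to within $2$. It follows that the inequality $\depth S/I^{(t)}\geq\epsilon(\C)-t+1$ holds for all clutters exactly when $t\leq4$. No such results hold for ordinary powers (Remark \ref{ordinary}).

Section \ref{secpre} collects the homological tools, and Section \ref{secgame} introduces the game and proves Theorem \ref{main}. Section \ref{secpath} computes the game on paths and chordal graphs. Section \ref{secfalt} gives a common generalization of Theorem \ref{main} and Faltings' bound. Symbolic powers are treated in Section \ref{secsym}, and Section \ref{secgraph} gives sharp bounds for graphs that are linear in $t$. We close with consequences for homology in Section \ref{sechom}.

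\section{Preliminaries}\label{secpre}

A \emph{clutter} $\C$ on a set $V$ of $n\geq1$ vertices is a family of nonempty subsets of $V$, called \emph{edges}, none containing another. We put $S=\Bbbk[x_v:v\in V]$ and $I=(\prod_{v\in e}x_v:e\in\C)$. Isolated vertices do not affect projective dimension, so \emph{we assume that every vertex lies in an edge}. A set is \emph{independent} if it contains no edge, and is a \emph{cover} if it meets every edge. Two distinct vertices in a common edge are \emph{neighbors}.

For $w\in\mathbb N^V$ and $P\subseteq V$, write $w(P)=\sum_{v\in P}w_v$, and let $\cov(w)$ be the minimum of $w(P)$ over all covers $P$. Then $x^w\in I^{(t)}$ if and only if $\cov(w)\geq t$. We write $\one_Y$ for the indicator vector of $Y$, so $Y$ is independent if and only if $\cov(\one_Y)=0$. Set
\[
d_t(\C)=\depth S/I^{(t)}=n-\pd(S/I^{(t)}).
\]

For a simplicial complex $K$, let $h_j(K)=\dim_\Bbbk\tilde H_{j-1}(K;\Bbbk)$. Thus $h_0(\{\emptyset\})=1$, while cones and the void complex are acyclic. If $K$ has ground set $U$, $A\subseteq U$ and $Z\subseteq U\setminus A$, we call
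\[
K_Z=\{\rho\subseteq A:\rho\cup Z\in K\}
\]
a \emph{fiber} of $K$ on $A$.

\begin{lemma}\label{koszul}
Fix $t\geq1$. For $U\subseteq V$ and $a\in\mathbb N^V$ with support $A\subseteq U$, let
\[
K=K(U,a)=\{\sigma\subseteq U:\cov(a+\one_\sigma)<t\}.
\]
Then $d_t(\C)$ is the minimum of $|V\setminus U|+j$ over all $U,a,j$ with $h_j(K)\neq0$. If $t=1$, the minimum is attained with $a=0$. Moreover, $K$ has the following property.
\begin{itemize}
\item[$(*)$] If $\sigma\in K$, $u\in U$ and $\sigma\cup\{u\}\notin K$, then some edge $e$ satisfies $u\in e\subseteq A\cup\sigma\cup\{u\}$.
\end{itemize}
\end{lemma}

\begin{proof}
In degree $b=a+\one_U$, the Koszul complex of $S/I^{(t)}$ is the augmented cochain complex of $K$. Hence $\beta_{i,b}(S/I^{(t)})=h_{|U|-i}(K)$; see \cite[Theorem 5.11]{MS}. Every $b\in\mathbb N^V$ has this form, and for $t=1$ only squarefree $b$ contribute. This proves the first two claims.

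For $(*)$, take a cover $P$ with $(a+\one_\sigma)(P)<t$. If there is no such edge $e$, then $(P\cup(V\setminus(A\cup\sigma)))\setminus\{u\}$ is a cover. Its weight under $a+\one_{\sigma\cup\{u\}}$ is less than $t$, a contradiction.
\end{proof}

\begin{lemma}\label{exact}
Let $\Gamma$ be a complex on $U$.
\begin{itemize}
\item[(a)] If $\Gamma'$ consists of the faces not containing a nonempty set $B$, then $h_j(\Gamma)\leq h_j(\Gamma')+h_{j-|B|}(\lk_\Gamma B)$.
\item[(b)] For $A\subseteq U$, we have $h_j(\Gamma)\leq\sum_{Z\subseteq U\setminus A}h_{j-|Z|}(\Gamma_Z)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), the relative chain complex of $(\Gamma,\Gamma')$ is that of the link, shifted by $|B|$. For (b), filter the chains of $\Gamma$ by $|\sigma\setminus A|$. The associated graded complex is the direct sum of the shifted chain complexes of the fibers.
\end{proof}

The next lemma is a form of Lyubeznik's resolution \cite{Ly}.

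\begin{lemma}\label{lyu}
Let $\Q$ be a totally ordered family of subsets of a nonempty set $A$, and let $\Gamma$ be the complex generated by the sets $A\setminus Q$ with $Q\in\Q$. If $h_k(\Gamma)\neq0$, there are $Q_0<\cdots<Q_k$ in $\Q$ with union $A$ such that, for $i<j$, no member of $\Q$ preceding $Q_i$ is contained in $Q_i\cup Q_j$.
\end{lemma}

\begin{proof}
Since $\Gamma$ is not acyclic, $\Q$ is nonempty and $\emptyset\notin\Q$. For $M=(x^{\one_Q}:Q\in\Q)$ we have $\beta_{k,\one_A}(M)=h_k(\Gamma)$ by \cite[Theorem 1.34]{MS}.

Call $F\subseteq\Q$ \emph{rooted} if every nonempty $F'\subseteq F$ includes the first member of $\Q$ contained in $\bigcup F'$. If $T\subseteq A$ contains a member of $\Q$, then the rooted families with union inside $T$ form a cone, whose apex is the first such member. So the complex of rooted families supports a free resolution of $M$ \cite[Proposition 4.5]{MS}. Some rooted family therefore has $k+1$ members and union $A$.
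\end{proof}

\section{A Domination Game on Clutters}\label{secgame}

Following \cite{KK}, a set $W$ \emph{strongly dominates} a vertex $v$ if $v\in e\subseteq W\cup\{v\}$ for some edge $e$.

\begin{definition}\label{game}
A position of the \emph{$t$-game} consists of a set $W$ of \emph{claimed} vertices, a set $Y\subseteq W$ of \emph{paid} vertices, and a set $D$ of \emph{discarded} vertices. All three are initially empty. A vertex is \emph{settled} if it lies in $W\cup D$ or is strongly dominated by $W$. In each round Pointer names an unsettled vertex $u$, and Dominator does one of two things.
\begin{itemize}
\item She \emph{discards} $u$, adding it to $D$.
\item She \emph{plays} an edge $e$ with $u\in e$ and $e\cap D=\emptyset$. This adds $e\setminus(W\cup\{u\})$ to $Y$ and then adds $e$ to $W$. The move is allowed only if the new set $Y$ has $\cov(\one_Y)<t$.
\end{itemize}
The game ends when every vertex is settled, and its \emph{cost} is $|Y|+|D|$. Pointer maximizes the cost and Dominator minimizes it. The value of the game is $g_t(\C)$. We write $g_t(\C,W_0)$ for the value when the game starts with $W=W_0$ and $Y=D=\emptyset$.
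\end{definition}

Playing $e$ costs $|e\setminus W|-1$, which is at least $1$ because $u$ was unsettled. In the $1$-game the paid set must stay independent, and in the $\infty$-game it is unrestricted. Clearly $g_1\geq g_2\geq\cdots\geq g_\infty$.

\begin{theorem}\label{main}
For any clutter $\C$, $\pd(S/I)\leq n-g_1(\C)$.
\end{theorem}

The proof turns a nonzero homology group into a strategy for Dominator. Processing the edges at one vertex until it becomes a cone point is an idea of Meshulam \cite{Me}, phrased as a game in \cite{ABZ}. It was adapted to clutters in \cite[Lemma 3.3]{DS2} and in \cite{KK,Ta}. The format of our game resembles the indicated domination game of \cite{BBIRT}. The new feature of the next lemma is the set $A$: the strategy leaves the homology on $A$ available for a second argument.

\begin{lemma}\label{strategy}
Let $A\subseteq U\subseteq V$, and let $K$ be a complex on $U$ satisfying $(*)$, with $h_j(K)\neq0$. In the $\infty$-game, from any starting set $W_0$, Dominator can play so that the following hold.
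\begin{itemize}
\item She discards only vertices outside $U$, and plays only edges inside $U$.
\item At the end, $h_{j-|Z|}(K_Z)\neq0$ for some $Z$ with $Y\setminus A\subseteq Z\subseteq U\setminus A$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $T=Y\setminus A$. Dominator maintains a family $\B$ of nonempty subsets of $U\setminus A$, initially empty, with two properties.
\begin{enumerate}
\item For each $B\in\B$ there is an edge $f\subseteq U$ with $B\subseteq f\subseteq B\cup W\cup A$.
\item We have $h_{j-|T|}(\Gamma)\neq0$, where $\Gamma$ is the complex of all $\sigma\subseteq U\setminus T$ such that $\sigma\cup T$ is a face of $K$ containing no member of $\B$.
\end{enumerate}
Suppose Pointer names $u$. If $u\notin U$, she discards it. Otherwise let $B_1,\ldots,B_m$ be the sets $e\setminus(W\cup A\cup\{u\})$, where $e$ runs over the edges with $u\in e\subseteq U$. If one of these sets is empty, she plays the corresponding edge, and $T$ and $\Gamma$ do not change.

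Assume then that no $B_i$ is empty. Let $\Gamma_i$ consist of the faces of $\Gamma=\Gamma_0$ containing none of $B_1,\ldots,B_i$. We claim that $\Gamma_m$ is void or is a cone with apex $u$. Suppose $\sigma\in\Gamma_m$ but $\sigma\cup\{u\}\notin\Gamma_m$. No $B_i$ contains $u$, so $\sigma\cup\{u\}\notin\Gamma$. Thus $\sigma\cup T\cup\{u\}$ either is not a face of $K$, or contains some $B\in\B$ with $u\in B$. Using $(*)$ in the first case and (1) in the second, we find an edge $f\subseteq U$ with
\[
u\in f\subseteq\sigma\cup W\cup A\cup\{u\}.
\]
The set $B_i$ associated to $f$ then lies in $\sigma$, a contradiction.

Hence for some $i\geq1$ we have $h_{j-|T|}(\Gamma_{i-1})\neq0$ and $h_{j-|T|}(\Gamma_i)=0$. Lemma \ref{exact}(a) gives
\[
h_{j-|T|-|B_i|}(\lk_{\Gamma_{i-1}}B_i)\neq0.
\]
Dominator plays the edge associated to $B_i$ and adds $B_1,\ldots,B_{i-1}$ to $\B$. Property (1) holds because $u$ is now claimed. The new $T$ is $T\cup B_i$ and the new $\Gamma$ is $\lk_{\Gamma_{i-1}}B_i$, so (2) holds as well.

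At the end, Lemma \ref{exact}(b) gives $Z'\subseteq U\setminus(A\cup T)$ with $h_{j-|T|-|Z'|}(\Gamma_{Z'})\neq0$. The members of $\B$ are disjoint from $A$, so the nonvoid fiber $\Gamma_{Z'}$ equals $K_{T\cup Z'}$. Take $Z=T\cup Z'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{koszul}, choose $K=K(U,0)$ and $j$ with $h_j(K)\neq0$ and $d_1(\C)=|V\setminus U|+j$. Let Dominator follow Lemma \ref{strategy} with $A=\emptyset$. Then $Y\subseteq Z\in K$, so $Y$ is independent and all her moves are allowed in the $1$-game. Since $|Z|\leq j$, the cost is at most $j+|V\setminus U|=d_1(\C)$.
\end{proof}

We now recall the earlier parameters.
\begin{itemize}
\item $\epsilon(\C)$ is the least number of edges whose union contains $v$ or a neighbor of $v$, for every vertex $v$ such that $\{v\}$ is not an edge.
\item $\gamma_E(\C)$ is the least number of edges whose union strongly dominates every vertex.
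\item $\tilde\gamma(\C)$ is the least size of a set strongly dominating every vertex.
\item $\gamma_i(\C)$ is the maximum, over independent sets $R$, of the least size of a subset of $V\setminus R$ containing a neighbor of each vertex of $R$.
\item $\alpha_2(\C)$ is the largest number of disjoint stars. A \emph{star} is a vertex set with a distinguished center, such that each edge through the center contains another vertex of the star.
\end{itemize}

\begin{proposition}\label{compare}
We have $g_\infty\geq\gamma_E\geq\epsilon$, $g_\infty\geq\gamma_i$ and $g_\infty\geq\alpha_2$. If all edges have size at most three, then $g_\infty\geq\tilde\gamma/2$.
\end{proposition}

\begin{proof}
The inequality $\gamma_E\geq\epsilon$ is immediate. At the end of any play, take the edges played and one edge through each discarded vertex. There are at most $|Y|+|D|$ of these, and their union strongly dominates every vertex. This gives $g_\infty\geq\gamma_E$.

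Next, $|W|\leq2|Y|$, and $W$ strongly dominates every vertex outside $D$. If edges have size at most three, each vertex of $D$ can be strongly dominated by two further vertices. This gives $\tilde\gamma\leq2g_\infty$.

Finally, given $R\subseteq V$, let Pointer name vertices of $R$ until all of them are settled. At that moment $W\setminus Y\subseteq R$, so each $v\in R\setminus D$ lies in an edge $f$ with $f\setminus R\subseteq Y$. If $R$ is independent, then $Y\setminus R$ contains a neighbor of each such $v$. Adding a neighbor outside $R$ for each discarded vertex gives $\gamma_i\leq g_\infty$. If $R$ is the set of centers of disjoint stars, then each star meets $Y\cup D$, which gives $\alpha_2\leq g_\infty$.
\end{proof}

\section{Path Clutters and Chordal Graphs}\label{secpath}

For $2\leq r\leq n$, the edges of the clutter $\C_r(P_n)$ are the intervals of $r$ consecutive elements of $\{1,\ldots,n\}$. By \cite[Theorem 4.5]{DS2}, it has $\epsilon=\lceil n/(3r-2)\rceil$ and
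\[
\pd(S/I)=\Big\lfloor\frac n{r+1}\Big\rfloor+\Big\lfloor\frac{n+1}{r+1}\Big\rfloor.
\]
Its vertices can be covered by $\lceil n/r\rceil$ edges, so $\gamma_E$ and $\gamma_i$ are at most $\lceil n/r\rceil$. Also $\alpha_2\leq n/2$. In contrast, the next result shows that $g_1/n\to(r-1)/(r+1)$ as $n\to\infty$.

\begin{theorem}\label{exactcases}
If $\C=\C_r(P_n)$, or if $\C$ is a chordal graph, then $\pd(S/I)=n-g_1(\C)$.
\end{theorem}

\begin{proof}
On $\C_r(P_n)$, Pointer always names the least unsettled vertex. We claim that the settled vertices always form an interval $[1,m]$ with $W\subseteq[1,m-1]$, and that either $m=0$, or $m\in D$, or $[m-r+1,m-1]\subseteq Y$. This holds until the last round, by the following induction.

When Pointer names $m+1$, no edge through $m$ can be played: either $m$ is discarded, or paying for $m$ would put an edge inside $Y$. So Dominator discards $m+1$, or plays $[m+1,m+r]$ at cost $r-1$. The latter move settles $r+1$ new vertices and preserves the claim, unless $m+r=n$, when it settles $r$ vertices and ends the game.

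Thus $n$ minus the cost is either $2q$ with $q(r+1)\leq n$, or $2q+1$ with $q(r+1)+r\leq n$. Both quantities are at most $\pd(S/I)$, and Theorem \ref{main} gives equality.

On a chordal graph $G$, Pointer names a simplicial vertex $u$ of $G'=G-(N[Y]\cup D)$. We claim that $N[W]\subseteq N[Y]\cup D$ throughout, so that the vertices of $G'$ are exactly the unsettled ones. Indeed, if Dominator plays $\{u,y\}$, then $y$ is a vertex of $G'$, because $Y$ must stay independent. Hence $N_{G'}[u]\subseteq N[y]$, and the claim persists.

At the end $V=N[Y]\cup D$, so $Y$ extends to a maximal independent set inside $Y\cup D$. The size of any maximal independent set is at least $\depth S/I$, so $g_1(G)\geq d_1(G)$.
\end{proof}

Equality cannot hold for all clutters, since $\pd(S/I)$ may depend on $\Bbbk$.

\section{Faltings' Bound}\label{secfalt}

For a nonempty set $X\subseteq V$, let $\bh(X)$ be the maximum of $|P\cap X|$ over all minimal covers $P$. This is positive, since every vertex lies in a minimal cover, and $\bh(V)$ is the big height of $I$. Faltings' bound \cite{Fa}, in the form given in \cite[Section 5]{DS2}, states that $\pd(S/I)\leq n-\lfloor(n-1)/\bh(V)\rfloor$. It is the case $X=V$ of the following companion to Theorem \ref{main}.

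\begin{theorem}\label{hybrid}
For any clutter $\C$ and any nonempty $X\subseteq V$,
\[
\pd(S/I)\leq n-g_1(\C,X)-\left\lfloor\frac{|X|-1}{\bh(X)}\right\rfloor.
\]
\end{theorem}

\begin{proof}
Take $K$, $U$ and $j$ as in the proof of Theorem \ref{main}. Property $(*)$ persists when $A$ is enlarged, so Lemma \ref{strategy} applies with $A=X\cap U$ and $W_0=X$. Vertices of $X$ are never paid or discarded. Hence $Y\subseteq Z\in K$, the moves are allowed in the $1$-game, and against an optimal Pointer
\[
g_1(\C,X)\leq|Z|+|V\setminus(U\cup X)|.
\]
Put $k=j-|Z|$. The fiber $K_Z$ is generated by the sets $A\setminus P$, where $P$ is a minimal cover disjoint from $Z$. Lemma \ref{lyu} gives $|A|\leq(k+1)\bh(X)$, and this is trivial if $A=\emptyset$. Therefore $\lfloor(|X|-1)/\bh(X)\rfloor\leq k+|X\setminus U|$. The right sides of this inequality and the displayed one add up to $j+|V\setminus U|=d_1(\C)$.
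\end{proof}

\section{Symbolic Powers}\label{secsym}

The main results of this section are the following.

\begin{theorem}\label{symbolic}
For any clutter $\C$ and any $t\geq2$, we have $g_t(\C)\leq(t-1)(d_t(\C)+1)$. Equivalently,
\[
\pd(S/I^{(t)})\leq n-\left\lfloor\frac{g_t(\C)-1}{t-1}\right\rfloor.
\]
For all $t\geq2$ and $d\geq1$, some clutter has $d_t=d$ and $g_t=(t-1)(d+1)$.
\end{theorem}

\begin{theorem}\label{edgewise}
For any clutter $\C$,
\[
d_t(\C)\geq\gamma_E(\C)-t+2\quad(t=2,3),\qquad
d_t(\C)\geq\frac{2(\gamma_E(\C)-1)}{t-2}-2\quad(t\geq4).
\]
For all $t\geq4$ and $d\geq1$, some clutter has $d_t=d$ and $d\leq2\epsilon/(t-2)-1$.
\end{theorem}

Fix $t\geq2$, and put $s=t-1$ and $d=d_t(\C)$. Choose $U$, $a$, $A$, $K$ and $j$ attaining the minimum in Lemma \ref{koszul}. For $X\subseteq V$, let $\ec(X)$ be the least number of edges whose union contains $X$. We first show that homology in a fiber forces $A$ to be small.

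\begin{lemma}\label{fiber}
If $Z\subseteq U\setminus A$ and $h_k(K_Z)\neq0$, then
\[
|A|\leq(k+1)s\qquad\text{and}\qquad\ec(A)\leq1+(s-1)\Big\lceil\frac{k+1}2\Big\rceil.
\]
\end{lemma}

\begin{proof}
We may assume $A\neq\emptyset$. Let $c=a+\one_A+\one_Z$, so that $c\geq2$ on $A$. Call a pair $(P,Q)$ \emph{light} if $P$ is a cover, $Q\subseteq P\cap A$, and $c(P)-|Q|\leq s$. Let $\Q$ be the family of sets $Q$ occurring in light pairs. By the definition of $K$, the sets $A\setminus Q$ with $Q\in\Q$ generate $K_Z$. Each such $Q$ has $|Q|\leq s$, so Lemma \ref{lyu} gives the first inequality.

For the second, note that $A\cup Z$ contains an edge $e_0$. Otherwise the pair $(V\setminus(A\cup Z),\emptyset)$ would be light, and $K_Z$ would be a nonempty simplex. Put $c'=c-\one_{e_0}$. Then $c'\geq0$ everywhere, $c'\geq1$ on $A$, and $c'\geq2$ on $A\setminus e_0$. Every cover meets $e_0$, so each light pair satisfies
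\begin{equation}\label{prime}
|Q\setminus e_0|\leq c'(P)-|Q|\leq s-1.
\end{equation}
For $Q\in\Q$, let $\omega(Q)$ be the minimum of $c'(P)-|Q|$ over light pairs $(P,Q)$. Order $\Q$ by increasing $\omega$, breaking ties arbitrarily. Take $Q_0<\cdots<Q_k$ from Lemma \ref{lyu}, and light pairs $(P_i,Q_i)$ attaining $\omega(Q_i)$.

We claim that for $i<l$, the set $X=(Q_i\cup Q_l)\setminus e_0$ has $\ec(X)\leq s-1$. Let $T=P_i\cap P_l$. Form the bipartite graph with sides $X\cap(P_i\setminus P_l)$ and $X\cap(P_l\setminus P_i)$, joining two vertices on opposite sides if they are neighbors in $\C$. Let $R$ be a largest independent set of this graph. By K\H onig's theorem, its vertices can be partitioned into $|R|$ sets, each a single vertex or an adjacent pair. Hence
\[
\ec(X)\leq m:=|R|+|X\cap T|.
\]

Suppose $m\geq s$, and set
\[
P=(P_i\cup P_l)\setminus R,\qquad Q=(Q_i\cup Q_l)\setminus R.
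\]
An edge disjoint from $P$ would contain a vertex of $R\cap P_i$ and a vertex of $R\cap P_l$. These would be adjacent in the bipartite graph, so $P$ is a cover. Clearly $Q\subseteq P\cap A$. For both $w=c$ and $w=c'$ we have
\begin{multline*}
\big(w(P_i)-|Q_i|\big)+\big(w(P_l)-|Q_l|\big)-\big(w(P)-|Q|\big)\\
=\big(w(R)-|R|\big)+\big(w(T)-|Q_i\cap Q_l|\big)\geq|R|+|X\cap T|\geq s.
\end{multline*}
Here we used that $Q_i\cap Q_l\subseteq T\cap A$, that $w\geq1$ on $A$, and that $w\geq2$ on $X$.

Taking $w=c$ shows that $(P,Q)$ is light. Taking $w=c'$ and using \eqref{prime} gives $\omega(Q)\leq\omega(Q_i)+\omega(Q_l)-s<\omega(Q_i)$. Since $Q\subseteq Q_i\cup Q_l$, this contradicts the choice of the $Q_i$ and proves the claim.

Now group $Q_0,\ldots,Q_k$ in pairs, with at most one left over. By the claim and \eqref{prime}, each group can be covered outside $e_0$ by $s-1$ edges. Adding $e_0$ covers $A$.
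\end{proof}

\begin{lemma}\label{reduce}
With the notation above, the following hold.
\begin{itemize}
\item[(a)] There are $Z$ and $0\leq k\leq d$ with $h_k(K_Z)\neq0$ and $g_t(\C)\leq d-k+|A|$.
\item[(b)] Either $\gamma_E(\C)\leq d+t-2$, or there are $Z$ and $1\leq k\leq d$ with $h_k(K_Z)\neq0$ and $\gamma_E(\C)\leq d-k+\ec(A)$.
\end{itemize}
\end{lemma}

\begin{proof}
In both parts Dominator follows Lemma \ref{strategy}. With $k=j-|Z|$ we have $k\geq0$ and $|Z|+|D|\leq d-k$.

(a) Start from $W_0=\emptyset$. Since $K_Z$ is nonvoid, $Z\in K$. As $Y\subseteq A\cup Z$, we get $\cov(\one_Y)\leq\cov(a+\one_Z)<t$. Her moves are therefore allowed in the $t$-game, and the cost is at most $|A|+|Z|+|D|$. Let Pointer play optimally.

(b) If $A$ is empty, or some edge contains two vertices of $A$, start from $W_0=A$. Otherwise choose $v\in A$ and start from $W_0=A\setminus\{v\}$. In that case, either $\{v\}$ is an edge, and $v$ is never claimed, or $v$ is unsettled, and we let Pointer name it first. In all cases no vertex of $A$ is paid, so at most $|Y|\leq|Z|$ edges are played.

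Take these edges, one edge through each discarded vertex, and $\ec(W_0)$ edges covering $W_0$. Their union strongly dominates every vertex, so
\[
\gamma_E(\C)\leq d-k+\ec(W_0).
\]
This proves (b) if $A=\emptyset$ or $k\geq1$. If $A\neq\emptyset$ and $k=0$, then our choice of $W_0$ and Lemma \ref{fiber} give $\ec(W_0)\leq|A|-1\leq t-2$.
\end{proof}

One family of clutters shows that both theorems are sharp in the stated sense.

\begin{example}\label{sharp}
Let $p\geq2$, $s\geq1$ and $t=s+1$. Let $L$ be the union of the disjoint sets $L_i=\{v_{i,0},\ldots,v_{i,s-1}\}$ for $1\leq i\leq p$, and add a new vertex $v'$ for each $v\in L$. The edges are the \emph{whiskers} $\{v,v'\}$ and the sets
\[
\{v_{1,l_1},\ldots,v_{p,l_p}\}\qquad\text{with } l_1+\cdots+l_p\leq s.
\]

Suppose a cover $P$ contains no $L_i$, and let $l_i$ be least with $v_{i,l_i}\notin P$. Then $|P\cap L|\geq\sum l_i>s$. So the minimal covers with $|P\cap L|\leq s$ are the sets $L_i\cup(L\setminus L_i)'$, and the facets of $K(V,\one_L)$ are the sets $(L\setminus L_i)\cup L_i'$. Any $p-1$ of these facets meet, while all $p$ do not. By the nerve theorem $h_{p-1}(K(V,\one_L))\neq0$, and so $d_t\leq p-1$.

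The whiskers are disjoint stars centered at the vertices $v'$, so $g_t\geq ps$. To dominate the vertices $v'$, an edgewise dominant family must cover $L$. Give $v_{i,l}$ weight $l$. Then each edge has weight at most $s$ and $L$ has weight $ps(s-1)/2$, so $\epsilon\geq p(s-1)/2$.
\end{example}

\begin{proof}[Proof of Theorem \ref{symbolic}]
Lemmas \ref{reduce}(a) and \ref{fiber} give
\[
g_t(\C)\leq d-k+(k+1)s\leq(d+1)s.
\]
In Example \ref{sharp} we therefore have $ps\leq g_t\leq(d_t+1)s\leq ps$. Hence $d_t=p-1$ and $g_t=ps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{edgewise}]
By Lemmas \ref{reduce}(b) and \ref{fiber}, either $\gamma_E\leq d+t-2$ or
\[
\gamma_E\leq d-k+1+(t-2)\Big\lceil\frac{k+1}2\Big\rceil\qquad\text{for some }1\leq k\leq d.
\]
For $t=2,3$ the right side is at most $d+t-2$. For $t\geq4$ we have $(t-2)/2\geq1$, so both alternatives give $\gamma_E\leq1+(t-2)(d+2)/2$. The last assertion is Example \ref{sharp} with $p=d+1$.
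\end{proof}

For $t\geq5$ and large $p$, Example \ref{sharp} has $d_t<\epsilon-t+1$. For $t\leq4$, Theorems \ref{main} and \ref{edgewise} give $d_t\geq\epsilon-t+1$ for every clutter. So the inequality of \cite{FHM2} extends to the symbolic powers of all clutters exactly when $t\leq4$.

\begin{remark}\label{ordinary}
Symbolic powers cannot be replaced by ordinary powers. For $r\geq2$, take the two-element subsets of $\{1,\ldots,r+1\}$ as vertices. Let the edge $e_i$ consist of the pairs containing $i$, and attach a whisker to every vertex. Then $\epsilon\geq\binom{r+1}2/r=(r+1)/2$.

Let $m$ be the product of the variables $x_{il}$ of the original vertices. Any two of the $e_i$ meet, so $m\notin I^2$. However, $x_{il}m\in I^2$, using $e_i$ and $e_l$. Also $x'_{il}m\in I^2$, using the whisker and any $e_q$ with $q\neq i,l$. Thus $\depth S/I^2=0$, although $\epsilon$ is arbitrarily large.
\end{remark}

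\section{Symbolic Powers of Edge Ideals}\label{secgraph}

For graphs the loss is additive in $t$.

\begin{theorem}\label{graphs}
For any graph $G$ and any $t\geq2$,
\[
d_t(G)\geq g_t(G)-2t+3\qquad\text{and}\qquad d_t(G)\geq\gamma_E(G)-t+2.
\]
Both bounds are attained for every $t\geq 2$ and every positive value of $d_t$.
\end{theorem}

For $t=2$, the first bound contains the inequality $d_2\geq\alpha_2-1$ of \cite{SF}. Graphs have recently been studied in greater detail: Wang and Lu \cite{WL} give a formula for the depths of their ordinary powers, and Muta and Terai \cite{MT} study their symbolic depth functions. We have not determined how much of Theorem \ref{graphs} can be extracted from those results.

We keep the notation of Section \ref{secsym}. The next lemma uses an exchange argument familiar from the vertex cover problem \cite{NT}. For related degree bounds on local cohomology, see \cite{HT}.

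\begin{lemma}\label{crown}
If $\C=G$ is a graph, then $|A|\leq2s$ and $\ec(A)\leq s$.
\end{lemma}

\begin{proof}
For an independent set $R\subseteq A$, let $\kappa(R)$ be the least $a$-weight of a cover of $G-N[R]$. We first show that
\begin{equation}\label{indep}
a(R)+\kappa(R)\leq s.
\end{equation}
Suppose not. By Lemma \ref{exact}(b), there is $Z\subseteq U\setminus R$ for which $\Gamma=\{\rho\subseteq R:\rho\cup Z\in K\}$ is not acyclic. Put $w=a+\one_Z$, and let $\phi(X)=w(X)-w(N(X))$ for $X\subseteq R$.

Since $\Gamma$ is nonvoid, some cover $P$ has $w(P)\leq s$. Then $w(P\cap N[R])\leq s-\kappa(R)<w(R)$. As $N(R\setminus P)\subseteq P\cap N(R)$, it follows that $\phi(R\setminus P)>0$. Thus a set $X$ maximizing $\phi$ is nonempty.

Now let $P$ be any cover. Then $P'=(P\setminus X)\cup N(X)$ is a cover, and $P'\cap R=(P\cap R)\setminus X$. Since $N(X\setminus P)\subseteq P$ and $\phi(X\setminus P)\leq\phi(X)$,
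\[
w(N(X)\setminus P)\leq w(N(X))-w(N(X\setminus P))\leq w(X\cap P).
\]
So $w(P')\leq w(P)$. Hence $\Gamma$ is a cone with apex any vertex of $X$. This contradiction proves \eqref{indep}.

As $K$ is nonvoid, some cover $P$ has $a(P)\leq s$. Applying \eqref{indep} to $A\setminus P$ gives $|A|\leq2s$.

For the second bound, let $H=G[A]$, and choose an independent set $R$ of $H$ maximizing $|R|-|N_H(R)|$. By maximality and Hall's theorem, $N_H(R)$ can be matched into $R$, so $\ec(N_H[R])\leq|R|$. By maximality again, every independent set $X$ of $H'=H-N_H[R]$ has $|N_{H'}(X)|\geq|X|$. Tutte's theorem \cite{Tu} says that a graph with this property has a spanning subgraph whose components are single edges and odd cycles. In each such component, the least number of edges covering the vertices equals the least number of vertices covering the edges. Hence $\ec(V(H'))\leq\kappa(R)$, and \eqref{indep} gives $\ec(A)\leq s$.
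\end{proof}

\begin{proof}[Proof of Theorem \ref{graphs}]
In Lemma \ref{reduce}(a), we have $|A|\leq s$ if $k=0$, and $|A|\leq2s$ in general. So $g_t\leq d+2s-1=d+2t-3$. Likewise, Lemmas \ref{reduce}(b) and \ref{crown} give $\gamma_E\leq d+s-1$.

For sharpness, fix $d\geq1$. Attach a whisker to each vertex of the complete bipartite graph $K_{s,s}$, whose vertex set we call $L$, and add $d-1$ disjoint edges. Then $\alpha_2\geq2s+d-1$ and $\epsilon\geq s+d-1$. The complex $K(V,\one_L)$ is the join of a pair of disjoint simplices with $d-1$ copies of $S^0$, so $d_t\leq d$. Both bounds are therefore equalities.
\end{proof}

This example also shows that Theorem \ref{edgewise} is sharp for $t=2,3$.

\section{Homological Consequences}\label{sechom}

Taking $t=1$, $U=V$ and $a=0$ in Lemma \ref{koszul}, Theorem \ref{main} gives the following.

\begin{corollary}
If $\C$ is the clutter of minimal non-faces of a simplicial complex $\Sigma$, then $\tilde H_i(\Sigma;\Bbbk)=0$ for all $i<g_1(\C)-1$.
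\end{corollary}

Because large edges cost more in the game, we also obtain a numerical bound that improves with the size of the edges.

\begin{corollary}
Suppose every edge has at least $r\geq2$ vertices, and every vertex lies in at most $\delta$ edges. Then
\[
\depth S/I\geq g_\infty(\C)\geq\frac{(r-1)n}{2\delta+r-2}.
\]
In particular, $\tilde H_i(\Sigma;\Bbbk)=0$ whenever $i+1$ is less than the right side.
\end{corollary}

\begin{proof}
Consider a finished play in which $m$ edges were played, so that $|W|=|Y|+m$ and $m\leq|Y|$. Let $N=n-|W|-|D|$. Each of the $N$ vertices outside $W\cup D$ is the only vertex outside $W$ of some edge. Counting incidences between edges and $W$ gives $(r-1)N+rm\leq\delta|W|$. Hence
\[
(r-1)n\leq(r-1)|D|+(\delta+r-1)|Y|+(\delta-1)m\leq(2\delta+r-2)(|Y|+|D|).\qedhere
\]
\end{proof}

This depth bound is within a factor of two of optimal for all $r$ and $\delta$. Indeed, $\delta$ edges of size $r$ sharing $r-1$ common vertices give $n=\delta+r-1$ and $\depth S/I=r-1$.

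\end{document}
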